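# Heating of interacting atoms in noisy wave guides — Free motion and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ identical atoms that move in a $d$-dimensional wave guide close to a surface and are all exposed to the same near field noise. For one free atom and white noise, the transport equation has an explicit solution. We prove that the long-time limit of this solution is universal. For any bounded Lipschitz many-body potential, which may contain disorder, traps and interactions of any strength, the full density matrix approaches an explicit (anti)symmetrised product of gaussians in trace norm. The coherence length and the $t^3$ spreading of the cloud keep their free values. The population of any localised level decays as $t^{-2dN}$, with a prefactor that depends neither on the level nor on the potential. For a single atom, the potential may even be discontinuous.

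## 1 Introduction

Atom chips guide cold atoms a few micrometres above a substrate at room temperature. Thermal currents in the substrate generate a magnetic near field that heats the atoms and scrambles their phase. Henkel and Wilkens [1] described this field as a white noise potential and solved the resulting transport equation for a single, otherwise free atom. At long times they found a gaussian momentum distribution, a coherence length $\propto t^{-1/2}$ and a position variance $\propto t^3$. They left open what happens to condensed samples, and whether multiple scattering leads to localisation. Both questions matter in practice, since real guides are corrugated and real atoms collide.

The solution of [1], like the related ones in [2–4], needs a Hamiltonian that is at most quadratic. Beyond that case, simulations indicate that interactions slow down decoherence [5] and that light scattering destroys Anderson localisation [6]. Rigorous results exist for a disordered lattice, where the motion is diffusive [7], and for a classical particle in a one-dimensional periodic potential [8]. Wave scattering can change the exponents. For a Dirac comb and in a limit of rare kicks, Clark [9] obtained a width $\propto t^{5/4}$ instead of $t^{3/2}$, and he conjectured that continuous periodic potentials behave classically. We know of no published long-time theorem for interacting atoms in the continuum.

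Here we determine the long-time state in the presence of both interactions and disorder, with neither of them assumed weak. After stating the result, we proceed in two parts. We first show that ballistic motion removes the fine structure that the potential imprints on the density matrix. This adapts the velocity averaging method of kinetic theory [10, 11]. The main obstacle is that a common noise field hardly distinguishes atoms that are close together, and does not damp exchange coherences at all. In the second part, we deduce a decay law for the purity, in the spirit of Nash [12], and identify the limit.

## 2 Interacting atoms in a corrugated guide

### 2.1 Transport equation

We put $\hbar=m=1$ and $n=dN$, and collect positions and momenta in $X=(x_1,\dots,x_N)\in\mathbb R^n$ and $P$. The atoms are bosons or fermions with Hamiltonian

$$H=\tfrac12P^2+U(X,t)+\sum_jV(x_j,t),\qquad \langle V(x,t)V(y,t')\rangle=\gamma\,C(x-y)\,\delta(t-t').$$

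For gaussian white noise $V$, the averaged density matrix obeys a closed equation (see [4] for the derivation):

$$\partial_t\rho(X,Y)=\tfrac i2(\nabla_X^2-\nabla_Y^2)\rho-(iu+g)\rho ,\tag{1}$$

$$u=U(X,t)-U(Y,t),\qquad g=\frac\gamma2\int\! dq\,\mu(q)\Big|\sum_j\big(e^{iq\cdot x_j}-e^{iq\cdot y_j}\big)\Big|^2 .\tag{2}$$

Here $C(s)=\int dq\,\mu(q)e^{iq\cdot s}$. Eq. (1) is a Lindblad equation with bounded dissipator. It preserves positivity, the trace and the exchange symmetry. For $N=1$ and $U=0$ it is the equation solved in [1], whose uniform force is removed by an accelerated frame.

We assume that $\mu$ is an even probability density with finite fourth moment. If $N>1$, we also assume that the second derivatives of $C$ are $O(1/|s|)$ at infinity. The momentum diffusion matrix

$$D=\gamma\int\! dq\,\mu(q)\,q\otimes q$$

is then positive definite.

The potential $U$ is real and symmetric in the atoms, and $U$ and $\partial_tU$ are bounded. We treat two cases.

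**(A)** $N$ is arbitrary, and $U$ is Lipschitz in $X$, uniformly in $t$.

**(B)** $N=1$, and $\omega(s)\to0$ for $s\to0$, where $\omega(s)$ is the supremum of $\|U(\cdot+S,t)-U(\cdot,t)\|_{L^2(Q)}$ over times $t$, shifts $|S|\le s$ and unit cubes $Q$.

Case (A) allows attractive or repulsive forces, lattices, traps of finite depth and individual realisations of bounded disorder. Case (B) includes every bounded uniformly continuous potential and every bounded measurable periodic one.

### 2.2 Example: magnetic near field

The Lorentzian $C(s)=1/(1+s^2/\ell^2)$ is used in [1, 5] to model the field above a metal, with $\ell$ of the order of the height of the guide. It satisfies our assumptions and gives $D=2\gamma/\ell^2$ in each direction.

### 2.3 Long-time solution

We write $\hat\rho(K,S)={\rm Tr}\,[\rho\, e^{i(S\cdot P-K\cdot X)}]$ for the characteristic function, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Let $G_t$ be the one-atom operator with

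$$\hat G_t(k,s)=\exp\Big[-\frac12\int_0^t\!d\tau\,(s-k\tau)\cdot D(s-k\tau)\Big].$$

Its Wigner function is Kolmogorov's distribution for a randomly accelerated particle [13]. At large $t$, $G_t$ is unitarily equivalent to a thermal state of $d$ oscillators with occupations $D_\alpha t^2/\sqrt{12}-\frac12$, where $D_\alpha$ are the eigenvalues of $D$. Hence

$$\|G_t\|_{\rm op}\le ct^{-2d},\qquad {\rm Tr}\,G_t^2=\frac{3^{d/2}}{t^{2d}\det D},\qquad {\rm Tr}\,G_t^{2/3}\le ct^{2d/3}.\tag{3}$$

With $\Pi$ the projector on bosonic or fermionic wave functions, we define

$$\Omega_t=N!\;\Pi\,G_t^{\otimes N}.$$

**Theorem.** *Let $\rho_0=\Pi\rho_0\Pi$ be a density matrix with $\langle X^2+P^2\rangle<\infty$. Let $\epsilon(t)$ denote quantities that tend to zero in case (B) and are $O(t^{-\kappa})$ in case (A), with $\kappa>0$ depending only on $n$. As $t\to\infty$:*

*(i) The state becomes universal,*

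$$\|\rho_t-\Omega_t\|_1+t^{n}\|\rho_t-\Omega_t\|_2=\epsilon(t).\tag{4}$$

*(ii) Every normalised $\varphi=\Pi\varphi$ with finite $\langle X^2+P^2\rangle$ has the population*

$$\langle\varphi|\rho_t|\varphi\rangle=N!\left(\frac{12^{d/2}}{t^{2d}\det D}\right)^{N}\big(1+\epsilon(t)\big).\tag{5}$$

*(iii) If $U$ is static,*

$$\langle P^2\rangle=Nt\;{\rm tr}D+O(1),\qquad \langle X^2\rangle=\tfrac13Nt^3\,{\rm tr}D\,\big(1+\epsilon(t)\big).\tag{6}$$

The proof occupies Sections 3 and 4. All constants $c$ and all error bounds depend only on $N$, $d$, the noise, the stated bounds on $U$ (including $\omega$), and the second moments of $\rho_0$ and $\varphi$.

## 3 Loss of fine structure

We use the coordinates $R=(X+Y)/2$ and $S=X-Y$, with components $R_j,S_j\in\mathbb R^d$, and write $f(t,R,S)=\rho_t(X,Y)$. The Fourier transform $\hat f(t,K,S)$ with respect to $R$ is the characteristic function. With the measure $dK\,dS/(2\pi)^n$, its $L^2$ norm is $\|\rho_t\|_2$. Eq. (1) becomes

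$$(\partial_t+K\cdot\nabla_S)\hat f=\hat h,\qquad h=-(iu+g)f .\tag{7}$$

Throughout this section we consider an arbitrary time window whose length $T$ exceeds a suitable constant. We shift it to $[0,T]$ and normalise $\|\rho_0\|_2=1$. For a weight $F$ and a region $E$, we put

$$[\![F;E]\!]=\int_0^T\!dt\int_E dR\,dS\;F\,|f|^2,$$

omitting $F=1$ or an unrestricted $E$. The Hamiltonian part of (1) conserves the Hilbert–Schmidt norm, so $\frac{d}{dt}\|\rho_t\|_2^2=-2\int g|f|^2$. Therefore $\|\rho_t\|_2$ does not increase, and

$$[\![1]\!]\le T,\qquad [\![g]\!]\le\tfrac12 .\tag{8}$$

### 3.1 Damping rate

Define

$$\Delta=\min_\pi|X-\pi Y|,\qquad r=\min_{i\ne j}|R_i-R_j|,\qquad g_0(S)=\tfrac12\sum_jS_j\cdot DS_j,$$

where $\pi$ runs over permutations, and $r=\infty$ if $N=1$. We need three properties of $g$:

$$g\le c\min(1,|S|^2),\qquad |g-g_0|\le c|S|^2\Big(|S|^2+\frac1{1+r}\Big),\tag{9}$$

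$$\inf\{g:\Delta\ge\eta\}>0\quad\text{for every }\eta>0,\tag{10}$$

$$|S|^2\le cg\quad\text{if }|S|\le1,\ r\ge r_0,\tag{11}$$

with some constant $r_0\ge3$.

The sum in (2) equals $2i\sum_je^{iq\cdot R_j}\sin(q\cdot S_j/2)$. Replacing the sines by their arguments changes $g$ by $O(|S|^4)$. The diagonal terms then give $g_0$, and the others are $-\frac\gamma2S_i\cdot\nabla\nabla C(R_i-R_j)S_j$. This proves (9).

For (10), take a sequence with $g\to0$. Along a subsequence, every difference of two of the $2N$ points either converges or tends to infinity, which groups the points into clusters. Since $C$ vanishes at infinity, $g$ tends to a sum of terms $\frac\gamma2\int\mu\,|\sum\pm e^{iq\cdot z}|^2$, one for each cluster. The $z$ are the limiting positions within the cluster, with the sign $+$ for the $x_j$ and $-$ for the $y_j$. Each term must vanish. An exponential sum that is zero on a set of positive measure is identically zero. So the $x_j$ and $y_j$ of each cluster coincide in the limit, up to order, and $\Delta\to0$.

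Finally, (11) follows from (9) for small $|S|$ and large $r_0$. For the remaining $|S|\le1$ it follows from (10), because $r\ge3$ implies $\Delta=|S|$.

### 3.2 Ballistic averaging

Eq. (7) sweeps each Fourier component through the region of small $S$ at speed $|K|$. To quantify this, fix $K\neq0$ and let $(\partial_t+K\cdot\nabla_S)F=J$ for $|S|\le3a$. Let $0<\eta\le a/2$. Let $v(S)>0$ be a weight, and let $I$ bound the line integral of $1/v$ along every segment in $|S|\le3a$. Then

$$\begin{aligned}\int_0^T\!\!dt\!\int_{|S|\le\eta}\!|F|^2\le c\eta\Big[&\frac1{|K|}\int|F(0,S)|^2+\frac1a\int_0^T\!\!dt\!\int_{a/2\le|S|\le3a}\!|F|^2\\&+\frac I{|K|^2}\int_0^T\!\!dt\!\int_{|S|\le3a}\!v|J|^2\Big].\end{aligned}\tag{12}$$

Indeed, with $e=K/|K|$ and $l\in[a,2a]$,

$$F(t,S)=F\big(t-\tfrac l{|K|},S-le\big)+\frac1{|K|}\int_0^l\!dl'\,J\big(t-\tfrac{l'}{|K|},S-l'e\big).$$

For $t<l/|K|$, the length $l$ is replaced by $t|K|$, which produces the initial value. We square, apply the Cauchy–Schwarz inequality with weight $v$ to the last term, integrate over $t$ and $|S|\le\eta$, and average over $l$. Eq. (12) follows because, for fixed $S'$, the set of $l$ with $|S'+le|\le\eta$ has length at most $2\eta$.

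### 3.3 Atomic encounters

The damping degenerates where two atoms meet. The weight of this region is

$$M=[\![\,|S|\le1,\ r\le r_0]\!],$$

which vanishes for $N=1$. From (8) and (11),

$$[\![\,|S|^2;\,|S|\le a]\!]\le c(1+a^2M)\qquad(a\le1).\tag{13}$$

We now show that in case (A) the trivial bound $M\le T$ improves to

$$M\le cT^{2/5}.\tag{14}$$

We split $f$ at a wave vector $k$. A function $w(R)$ whose spectrum lies in $|K|\le k$ satisfies

$$\int_{r\le r_1}|w|^2\le c\,kr_1\int|w|^2 .\tag{15}$$

The reason is that $\{r\le r_1\}$ lies in finitely many slabs of thickness $O(r_1)$, and $\sup|w|^2\le(k/\pi)\int|w|^2$ on each line normal to a slab.

For the rest of $f$ we use (12) with $v=1$, $I=6a$ and $2\eta\le a\le1/3$. Since $U$ is Lipschitz, $|h|\le c|S||f|$. Both time integrals on the right of (12) are thus controlled by (13). With the choice $k=a^2$, we get

$$\int_0^T\!dt\int_{|S|\le\eta,\ |K|\ge a^2}|\hat f|^2\le c\,\eta\,a^{-3}(1+a^2M).\tag{16}$$

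Let $\eta_0$ be a small constant and $\eta_j=2^{-j}\eta_0$. Decompose $|S|\le\eta_0$ into shells $E_j=\{\eta_j/2<|S|\le\eta_j\}$, ending with a full ball $E_{j_*}$ of radius $\eta_{j_*}\in[T^{-1/2},2T^{-1/2})$. Each piece has $[\![E_j]\!]\le c(\eta_j^{-2}+M)$, by (13) for the shells and by (8) for the ball. Taking $a=\eta_j^{3/5}$ in (15) and (16) gives

$$[\![E_j,\ r\le r_0]\!]\le c\,a^2(\eta_j^{-2}+M)+c\,\eta_ja^{-3}(1+a^2M)\le c\big(\eta_j^{-4/5}+\eta_j^{2/5}M\big).$$

Summing over $j$,

$$M_0:=[\![\,|S|\le\eta_0,\ r\le r_0]\!]\le c\big(T^{2/5}+\eta_0^{2/5}M\big),$$

with $c$ independent of $\eta_0$.

There remain the points with $\eta_0<|S|\le1$. Those with $\Delta\ge\eta_0$ contribute at most a constant $c(\eta_0)$, by (8) and (10). For the others, a permutation $\pi\neq1$ gives $|X-\pi Y|<\eta_0$. Two of the $y_j$ are then closer than $1+\eta_0$, so the point $(X,\pi Y)$ has $r\le3$ and is counted in $M_0$. Since $|\rho(X,Y)|=|\rho(X,\pi Y)|$, we obtain

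$$M\le(1+N!)M_0+c(\eta_0).$$

For small enough $\eta_0$, the term $\eta_0^{2/5}M$ is absorbed on the left. This proves (14).

### 3.4 Scattering from the potential

In case (A) we put $L=T^{1/10}$. In case (B), $L$ is the largest integer $\le T^{1/10}$ with $L\,\omega(LT^{-1/2})\le1$. In both cases $L\to\infty$ as $T\to\infty$. We take any $\lambda\ge2$ with

$$\delta:=\lambda^7L^{-1/4}\le1$$

and define

$$\sigma=\lambda^3T^{-1/2},\qquad\zeta=\lambda L^{-1/4},\qquad k_1=\zeta T^{-1/2}.$$

Note that $T^{-1/40}\le\zeta\le\lambda^{-6}$. Let $\|\cdot\|_\eta$ be the $L^2$ norm over the time window and $|S|\le\eta$. We claim that

$$\|\min(1,|K|)\,\hat f\|_\sigma\le c\zeta^2,\qquad \|1_{|K|\le k_1}\,\widehat{uf}\,\|_\sigma\le c\sigma\zeta .\tag{17}$$

The second bound rests on the fact that $u$ is a derivative of a bounded function:

$$u=S\cdot\nabla_R\bar U,\qquad \bar U=\int_{-1/2}^{1/2}\!d\xi\;U(R+\xi S,t).$$

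Split $f=f_<+f_>$ at some wave vector. Then $uf_<=S\cdot\nabla_R(\bar Uf_<)-\bar U\,S\cdot\nabla_Rf_<$, and hence

$$\|1_{|K|\le k_1}\widehat{uf_<}\|_\sigma\le c\sigma\big(k_1\sqrt T+\|\nabla_Rf_<\|_\sigma\big).\tag{18}$$

**Case (A).** We apply (12) with $a=1/3$ and $v=1$, multiply by $\min(1,|K|^2)$ and integrate over $K$. By (13) and (14),

$$\|\min(1,|K|)\hat f\|_\sigma^2\le c\sigma(1+M)\le c\lambda^3T^{-1/10}\le c\zeta^4 .$$

We split $f$ at $|K|=1$. Then $\|\nabla_Rf_<\|_\sigma\le c\zeta^2$ and $\|uf_>\|_\sigma\le c\sigma\zeta^2$, so (18) yields (17).

**Case (B).** We now only have $|h|\le c|f|$. However, $[\![\min(1,|S|^2)]\!]\le c$ by (8), (10) and (11). Put $b=LT^{-1/2}$, so that $\sigma\le b\le1/2$, and

$$Z(\eta)=\big\|\min(|K|^2,|K|/b)^{1/2}\hat f\big\|_\eta .$$

We apply (12) with $a=\max(1,|K|)$ and $v=\min(1,|S|^2)+b^2$. We may take $I=\pi/b+6a$, and the integral of $v|h|^2$ is at most $c+2b^2\|h\|_b^2$. After multiplication by $\min(|K|^2,|K|/b)$, each of the three coefficients in the bracket of (12) is at most $c/b$. Therefore

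$$Z(\eta)^2\le c\,\frac\eta b\,\big(1+b^2\|h\|_b^2\big)\qquad(\eta\le b).\tag{19}$$

The crude bound $\|h\|_b^2\le cT$ gives $Z(b)\le cL$, which controls the part of $f$ with $|K|>1$.

For a function $w$ with spectrum in $|K|\le1$, the Sobolev inequality gives $\sum_Q\sup_Q|w|^2\le c\|w\|^2$, the sum running over a tiling by unit cubes. Thus

$$\|uw\|\le c\,\omega(|S|)\,\|w\|.\tag{20}$$

Together with $[\![g^2]\!]\le c$, this improves the crude bound to $\|h\|_b^2\le c(\omega(b)^2T+L^2)$. By the choice of $L$, we get $b^2\|h\|_b^2\le c$. Eq. (19) then gives $Z(\sigma)^2\le c\lambda^3/L\le c\zeta^4$, which contains the first bound in (17).

For the second, we split $f$ at $|K|=1/b$. Then $\|\nabla_Rf_<\|_\sigma\le Z(\sigma)$ and $\|f_>\|_\sigma\le bZ(\sigma)$. The adjoint of (20) gives

$$\|1_{|K|\le1}\widehat{uf_>}\|_\sigma\le c\,\omega(b)\,b\,Z(\sigma)\le cT^{-1/2}\zeta^2 .$$

With (18), this completes the proof of (17).

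### 3.5 Effective transport equation

We next replace $g$ by $g_0$. Split $f$ at $|K|=T^{-1/2}$, and use (15) below this value and (17) above it. This gives

$$[\![\,|S|\le\sigma,\ r\le T^{1/4}]\!]\le cT(T^{-1/4}+\zeta^4).$$

By (9), it follows that $\|(g-g_0)f\|_\sigma\le c\sigma^2\sqrt T\,\zeta$. Combining this with (17), we find

$$(\partial_t+K\cdot\nabla_S+g_0)\hat f=\mathcal E,\qquad \|1_{|K|\le k_1}\mathcal E\|_\sigma\le c\,\delta\,T^{-1/2}.\tag{21}$$

The left side describes independent, freely moving atoms with diffusing momenta. We draw two conclusions for the box

$$B=\{|S|\le\sigma/2,\ |K|\le k_0\},\qquad k_0=\frac{\sigma}{2T}\le k_1 .$$

**Propagation.** Characteristics that end in $B$ stay in $|S|\le\sigma$ during the whole window. Integrating (21) along them gives, for all $t\le T$,

$$\big\|\hat f(t,K,S)-\hat G_t^{\otimes N}(K,S)\,\hat f(0,K,S-Kt)\big\|_{L^2(B)}\le c\delta .\tag{22}$$

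**Concentration.** The box and its exchange images carry nearly all of the purity:

$$\|\rho_t\|_2^2\le N!\,\|\hat f(t)\|^2_{L^2(B)}+\beta(t),\qquad\beta\ge0,\qquad\int_0^T\!\beta\,dt\le\frac{cT}{\lambda^2}.\tag{23}$$

To see this, put $a=\lambda T^{-1/2}$, so that $3a\le\sigma$ and $a^2M\le c$. By exchange symmetry, (10) and (11),

$$[\![\Delta>a/2]\!]\le c+N!\,[\![a/2<|S|\le1]\!]\le c(a^{-2}+M)\le cT/\lambda^2 .$$

At each time, the region $\Delta\le a/2$ has at most $N!$ times the weight of $|S|\le a/2$. It remains to bound the part of $|S|\le a/2$ with $|K|>k_0$.

Wave vectors $|K|>k_1$ contribute at most $c\zeta^4/k_1^2=c\zeta^2T\le cT/\lambda^2$, by (17). For $k_0<|K|\le k_1$ we use (12) with $v=1$ and $J=\mathcal E-g_0\hat f$. By (13) and (21), the squared norm of $J$ on $|S|\le3a$ is at most $ca^2$, and the shell has weight at most $ca^{-2}$. These wave vectors therefore contribute at most

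$$c\,a\,\big(k_0^{-1}+a^{-3}+a^3k_0^{-2}\big)\le cT/\lambda^2 .$$

This proves (23).

## 4 The state at long times

We return to the normalisation ${\rm Tr}\,\rho=1$. The error in (22) is then multiplied by the value of $\|\rho\|_2$ at the start of the window, and $\beta$ by its square.

### 4.1 Purity and energy

We have $|\hat f|\le1$, and $B$ has volume $c\lambda^{6n}T^{-2n}$. Averaging (23) over the window $[t,2t]$, and using that the purity does not increase, gives

$$\|\rho_{2t}\|_2^2\le c\lambda^{6n}t^{-2n}+c\lambda^{-2}\|\rho_t\|_2^2 .$$

Fix $\lambda$ such that $c\lambda^{-2}\le2^{-2n-1}$. The condition $\delta\le1$ then holds for large $t$, and $y(t)=t^{2n}\|\rho_t\|_2^2$ obeys $y(2t)\le c+y(t)/2$. Since $y(t)\le t^{2n}$, iteration shows that $y$ is bounded:

$$\|\rho_t\|_2\le ct^{-n}.\tag{24}$$

Eq. (1) also gives the balance equations

$$\frac d{dt}\big\langle\tfrac12P^2+U\big\rangle=\langle\partial_tU\rangle+\tfrac N2{\rm tr}D,\qquad\frac d{dt}\langle X^2\rangle=2\,{\rm Re}\,\langle X\cdot P\rangle .\tag{25}$$

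The first holds because $g$ and $\nabla_Sg$ vanish at $S=0$, while $\nabla_S^2g=N\,{\rm tr}D$ there for every $R$. Thus $\langle P^2\rangle\le ct$ and $\langle X^2\rangle\le ct^3$ for $t\ge1$, and consequently

$$|\hat f(t,K,S)-1|\le c\big(|K|t^{3/2}+|S|t^{1/2}\big).\tag{26}$$

### 4.2 Convergence of the density matrix

Let $t$ be large, and let $L_*$ be the smallest value of $L$ for $T\in[t/2,t]$. We choose

$$\theta=L_*^{-1/(32(n+1))},\qquad\lambda=\theta^{-(n+1)},$$

and use the window $[\theta t,t]$. Then $\theta\to0$, $\theta t\to\infty$ and $\delta\le\theta^{n+1}$. In case (A), $\theta$ decays as a power of $t$. By (24), the norm at the start of the window is at most $c(\theta t)^{-n}$. The error in (22) is therefore at most $c\theta t^{-n}$.

Consider times $t'\in[(1-\theta)t,t]$. In the variables $Kt^{3/2}$ and $St^{1/2}$, the function $\hat G_t^{\otimes N}$ is a fixed nondegenerate gaussian. Its norm outside $B$, and its distance from $\hat G^{\otimes N}_{t'-\theta t}$, are both at most $c\theta t^{-n}$. By (26) at time $\theta t$, replacing the initial characteristic function in (22) by $1$ costs at most $c\sqrt\theta\,t^{-n}$. Hence

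$$\|\hat f(t')-\hat G_t^{\otimes N}\|_{L^2(B)}\le c\sqrt\theta\,t^{-n}.\tag{27}$$

The average of $\beta$ over these times is at most $c\theta^{-1}\lambda^{-2}(\theta t)^{-2n}=c\theta t^{-2n}$. From (23), (27) and the monotonicity of the purity,

$$\|\rho_t\|_2^2\le N!\,({\rm Tr}\,G_t^2)^N+c\sqrt\theta\,t^{-2n}.$$

From (27) at $t'=t$, together with (24) and $\rho_t\Pi=\rho_t$,

$${\rm Tr}\,\rho_t\Omega_t=N!\,{\rm Tr}\,\rho_tG_t^{\otimes N}=N!\,({\rm Tr}\,G_t^2)^N+O(\sqrt\theta\,t^{-2n}).$$

To evaluate traces of $\Omega_t$, we expand $\Pi$ in permutations. Each permutation contributes a product of one-atom traces over its cycles. By (3), the identity dominates:

$${\rm Tr}\,\Omega_t=1+O(t^{-2d}),\qquad\|\Omega_t\|_2^2=N!\,({\rm Tr}\,G_t^2)^N\big(1+O(t^{-2d})\big).$$

The leading terms cancel in $\|\rho_t-\Omega_t\|_2^2$, and we obtain $\|\rho_t-\Omega_t\|_2\le c\theta^{1/4}t^{-n}$.

For the trace norm, let $a_i$ be the positive eigenvalues of $\Omega_t-\rho_t$ and $w_i$ those of $\Omega_t$, both in decreasing order. Since $\rho_t\ge0$, the min-max principle gives $a_i\le w_i$. By Hölder's inequality and (3),

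$$\sum_ia_i\le\sum_i\sqrt{w_ia_i}\le({\rm Tr}\,\Omega_t^{2/3})^{3/4}\,\|\rho_t-\Omega_t\|_2^{1/2}\le c\theta^{1/8}.$$

As $\|\rho_t-\Omega_t\|_1=2\sum_ia_i+1-{\rm Tr}\,\Omega_t$, part (i) of the theorem follows.

### 4.3 Populations and cloud size

Write $\langle\varphi|\rho_t|\varphi\rangle={\rm Tr}\,\rho_{t/2}\,\rho'$, where $\rho'$ is $|\varphi\rangle\langle\varphi|$ evolved with the adjoint equation from $t$ back to $t/2$. The complex conjugate of this kernel solves (1) with the time-reversed potential, which obeys the same bounds. Part (i) thus applies to both factors:

$$\langle\varphi|\rho_t|\varphi\rangle={\rm Tr}\,\Omega_{t/2}\overline{\Omega}_{t/2}+\epsilon(t)\,t^{-2n}.$$

The cycle expansion reduces the trace to $N!\,({\rm Tr}\,G_{t/2}\overline G_{t/2})^N(1+O(t^{-2d}))$. Conjugation reverses the position-momentum correlation. For each eigenvalue $D_\alpha$, the two covariance matrices therefore add up to ${\rm diag}(D_\alpha t^3/12,\ D_\alpha t)$. The overlap of two centred gaussian states is the inverse square root of the determinant of this sum, here $\sqrt{12}/(D_\alpha t^2)$. This proves (ii).

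For static $U$, the first formula in (6) follows from (25). For the second, put $A=\rho_t^{1/2}$ and $A_0=\Omega_t^{1/2}$. The Powers–Størmer inequality [14] gives $\|A-A_0\|_2^2\le\|\rho_t-\Omega_t\|_1$.

Since $\Omega_t\le N!\,G_t^{\otimes N}$, we have $\|P^2A_0\|_2\le ct$ and $\|X\!\cdot\!PA_0\|_2\le ct^2$. By the cycle expansion, the expectation values of $P^2$ and $X\cdot P+P\cdot X$ in $\Omega_t$ are $Nt\,{\rm tr}D$ and $Nt^2\,{\rm tr}D$, up to relative errors $O(t^{-2d})$. With the Hilbert–Schmidt scalar product, we get

$$\|P(A-A_0)\|_2^2=\|PA\|_2^2-\|PA_0\|_2^2-2\,{\rm Re}\,(A-A_0,P^2A_0)=\epsilon(t)\,t .$$

In the identity

$$(XA,PA)=(XA_0,PA_0)+(XA,P(A-A_0))+(A-A_0,X\!\cdot\!PA_0),$$

the last two terms are therefore $\epsilon(t)\,t^2$. Eq. (25) becomes $\frac d{dt}\langle X^2\rangle=Nt^2\,{\rm tr}D\,(1+\epsilon(t))$, and integration completes the proof. ∎

### 4.4 Discussion

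**Coherence length.** The one-atom marginal of $\Omega_t$ equals $G_t$ up to $O(t^{-2d})$ in trace norm. By (4), the spatially averaged coherence function is

$$\Gamma(s;t)=\exp\big(-\tfrac12\,t\,s\cdot Ds\big)+\epsilon(t),$$

uniformly in $s$. The law $\xi_{\rm coh}=\ell/\sqrt{\gamma t}$ of [1] thus survives with the same coefficient. For a finite cloud in our class of potentials, a protection by interactions like the one reported in [5] can only be transient.

**Localisation and bound states.** For isotropic noise with $\delta p^2=Dt$ in each direction, (5) reads in physical units

$$\langle\varphi|\rho_t|\varphi\rangle\simeq N!\,\Big(\frac{\sqrt{12}\,\hbar m}{Dt^2}\Big)^{dN}.$$

This holds equally for the ground state of a trap of finite depth and for an Anderson-localised state. It also holds when $\varphi$ is the initial state, so no enhanced return probability survives at leading order. The one remaining interference effect is the exchange factor $N!$. For $U=0$ and an initial condensate, it corresponds to the gaussian speckle statistics derived in weak-noise scaling limits in [15, 16].

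**Periodic potentials.** For a continuous periodic potential, case (B) shows that $x/t^{3/2}$ and $p/t^{1/2}$ have the classical gaussian limit laws. This proves the counterpart of Clark's conjecture [9] for the one-time distributions of the Lindblad dynamics itself. The same conclusion holds for the rectangular Kronig–Penney potential, for which intermediate behaviour is anticipated in [9]. There is no contradiction, because [9] takes the limit of rare kicks before the limit of long times.

## 5 Conclusion

A finite cloud of atoms in a noisy wave guide forgets its initial state, the corrugation of the guide and its own interactions. Its late state is fixed by the momentum diffusion matrix and the particle statistics. The long-time laws of [1] therefore extend from one free atom to the complete many-body density matrix, and they come with a universal power law for level populations.

The result has limits. The constants grow with $N$ and with the strength of the potential, and the exponent $\kappa$ provided by the proof is very small, so we obtain no realistic crossover time. Like the transport equation of [1], the model neglects friction and spin flip losses. In a magnetic guide the loss rate is comparable to $\gamma$, so the regime $\gamma t\gg1$ should be easier to reach with optical confinement. Contact interactions, unbounded disorder and gases at fixed density remain open.
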